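\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\las}{\operatorname{las}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathsf{F}}

\title{$L$-systems and the Lasserre hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independent sets of the generalized Johnson graph $G(n,k,L)$ are the families of $k$-subsets of $[n]$ whose pairwise intersection sizes lie in $L$. Linz proved that the Lov\'asz number of this graph has order $n^{|L|}$ when $k$ and $L$ are fixed. He deduced that there are explicit $N$-vertex graphs whose Lov\'asz number exceeds their Shannon capacity by a factor $N^{1-\epsilon}$. The Lov\'asz number is the first level of the Lasserre hierarchy.

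In this paper, we determine the order of magnitude of every fixed level of the hierarchy for $G(n,k,L)$. The exponent is the optimum of an explicit finite problem. We prove that each forbidden intersection size lowers the exponent by only $o(k)$, even after $n^{\delta}$ levels, and that $o(k)$ cannot be replaced by $k^{1-\epsilon}$. As an application, for any $\epsilon>0$ we give generalized Johnson graphs on $N$ vertices with Shannon capacity at most $N^{\epsilon}$ for which polynomially many levels of the hierarchy all have value at least $N^{1-\epsilon}$.
\end{abstract}

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$. Let $L\subseteq[0,k-1]$. A family of $k$-sets is an \emph{$L$-system} if the size of the intersection of any two distinct members belongs to $L$. The elements of $[0,k-1]\setminus L$ are called \emph{forbidden}.

\begin{definition}
The \emph{generalized Johnson graph} $G(n,k,L)$ has vertex set $\binom{[n]}{k}$, and two distinct sets are adjacent when the size of their intersection is forbidden.
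\end{definition}

Thus the independence number $\alpha(G(n,k,L))$ is the size of a largest $L$-system on $[n]$. Lov\'asz~\cite{L} proved that $\alpha(G)\le c(G)\le\vartheta(G)$, where $c$ is the Shannon capacity and $\vartheta$ is the Lov\'asz number. Our starting point is the following pair of results.

\begin{theorem}[Linz~\cite{Linz}]\label{thm:linz}
For fixed $k$ and $L$, there is an explicit constant $C>0$ such that $\vartheta(G(n,k,L))=Cn^{|L|}+O(n^{|L|-1})$. For any $\epsilon>0$ and infinitely many $N$, there is a generalized Johnson graph $G$ on $N$ vertices with $\vartheta(G)/c(G)=\Omega(N^{1-\epsilon})$.
\end{theorem}

The exponent $|L|$ can be far from the truth. If $\ell$ is the only forbidden size, then $\vartheta=\Theta(n^{k-1})$, while $\alpha=\Theta(n^{\max\{\ell,k-\ell-1\}})$ by a theorem of Frankl and F\"uredi~\cite{FF}. Linz showed that the Delsarte bound has the same leading term as $\vartheta$, and he studied it further in~\cite{Linz26}. We ask what happens for the much stronger bounds of Lasserre~\cite{Las}.

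\begin{definition}
For a graph $G$ and $r\ge1$, consider real functions $y$ on the sets of at most $2r$ vertices such that $y(\emptyset)=1$, $y(S)=0$ unless $S$ is independent, and the matrix $M_y=(y(S_1\cup S_2))_{|S_1|,|S_2|\le r}$ is positive semidefinite. The \emph{Lasserre bound} $\las_r(G)$ is the maximum of $\sum_v y(\{v\})$ over these functions.
\end{definition}

One has $\vartheta=\las_1\ge\las_2\ge\cdots\ge\alpha$, and $\las_r=\alpha$ once $r\ge\alpha$; see~\cite{Lau}. Our first result extends the order of magnitude in Theorem~\ref{thm:linz} to all levels.

\begin{theorem}\label{thm:order}
Fix $k$, $L$ and $r$, and let $d_r=d_r(k,L)$ be the rational number in Definition~\ref{def:potential}. Then
\[\las_r(G(n,k,L))=\Theta(n^{k-d_r}).\]
\end{theorem}

Theorem~\ref{thm:linz} says that $d_1=k-|L|$. At higher levels the exponent need not be an integer. For example, we show that $\las_r(G(n,3,\{0,2\}))=\Theta(n^{3/2})$ for every $r\ge2$, whereas $\vartheta=\Theta(n^2)$ and $\alpha=\Theta(n)$.

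Our main result is a lower bound which holds for polynomially many levels at once.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ and every $k\ge k_0(\epsilon)$, there is $\delta=\delta(k,\epsilon)>0$ with the following property. If $L\subseteq[0,k-1]$ has $m\ge1$ forbidden sizes and $n$ is sufficiently large, then
\[\las_r(G(n,k,L))\ge n^{k-\epsilon mk}\qquad\text{for all } r\le n^{\delta}.\]
In particular, $d_r(k,L)\le\epsilon mk$ for every $r$.
\end{theorem}

The loss in the exponent cannot be made much smaller.

\begin{theorem}\label{thm:loss}
Let $\ell$ be forbidden, and let $b,g$ be positive integers with $b^g\le\ell+1\le k-gb^{g+1}$. Then $d_r(k,L)\ge b^g/2^{g+1}$ for $r=2^g$.
\end{theorem}

Suppose that $\lfloor k/2\rfloor$ is the only forbidden size, so that $\alpha=n^{k/2+O(1)}$. Take $b=\lfloor(k/3g)^{1/(g+1)}\rfloor$, first with $g=1$ and then with $g=\lfloor\sqrt{\log k}\rfloor$. The theorems above give
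\[d_1=1,\qquad d_2=\Omega(\sqrt k),\qquad k\,2^{-O(\sqrt{\log k})}\le\sup_r d_r=o(k).\]

As an application, we strengthen the second half of Theorem~\ref{thm:linz}.

\begin{theorem}\label{thm:gap}
For any $\epsilon>0$ there is $\delta>0$ such that, for infinitely many $N$, an explicit generalized Johnson graph $G$ on $N$ vertices satisfies:
\begin{enumerate}
\item $\alpha(G)\le c(G)\le N^{\epsilon}$ and $\chi(G)\ge N^{1-\epsilon}$;
\item $\las_r(G)\ge N^{1-\epsilon}$ for all $r\le N^{\delta}$.
\end{enumerate}
\end{theorem}

The case $r=1$ gives the gaps for $\vartheta/\alpha$, $\vartheta/c$ and $\chi(G)/\vartheta(G^c)$ obtained in~\cite{Linz}, since $\vartheta(G)\vartheta(G^c)=N$ for vertex-transitive graphs~\cite{L}. The range of $r$ is best possible up to the value of $\delta$, because the hierarchy is exact at level $\alpha(G)$.

Large gaps between $\las_r$ and $\alpha$ are known for other graphs. Tulsiani~\cite{Tul} and Braun, Pokutta and Roy~\cite{BPR} obtained them by reductions from random constraint satisfaction problems, and the latter authors reach a gap $N^{1-\epsilon}$ at polynomial levels. Explicit hard constraint satisfaction problems were given by Hopkins and Lin~\cite{HL}. We do not improve the size of these gaps. The new features of Theorem~\ref{thm:gap} are that the graphs are those of the Frankl--Wilson theorem~\cite{FW} and that their Shannon capacity is small. In the other direction, Kauers, O'Donnell, Tan and Zhou~\cite{KOTZ} showed that low levels of the hierarchy prove a density version of the Frankl--R\"odl theorem on the hypercube.

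The idea behind Theorem~\ref{thm:order}, that on a logarithmic scale only $2\times2$ minors matter, comes from work of Blekherman, Raymond, Singh and Thomas~\cite{BRST20,BRST22} on graph densities. We also use Razborov's flags~\cite{Raz}, and we decompose the moment matrix by intersection patterns, as is done for planted cliques~\cite{MPW}. We prove Theorems~\ref{thm:order} and~\ref{thm:loss} in Section 2. In Section 3 we analyze a game played on one $k$-set, and in Section 4 we use it to prove Theorem~\ref{thm:main}. Section 5 contains the application.

\section{The Lasserre bounds of generalized Johnson graphs}

\subsection{Background on gluing}

For a family $H$, let $V(H)$ be the union of its members, whose elements we call \emph{points}. For $I\subseteq V(H_1)\cap V(H_2)$, let $H_1\cup_I H_2$ be the union of copies of $H_1$ and $H_2$ which share the points of $I$ and no others. The \emph{double} of $H$ along $U$ is $H^U=H\cup_U H$. A member of $H$ contained in $U$ occurs only once in $H^U$. We call $U$ \emph{admissible} for $H$ if $H^U$ is an $L$-system.

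If $y$ depends only on the isomorphism type of a family, then M\"obius inversion gives
\begin{equation}\label{eq:mobius}
f^{T}M_yf=\sum_{I\subseteq W\subseteq[n]}(-1)^{|W\setminus I|}\sum_{S_1,S_2:\ W\subseteq V(S_1)\cap V(S_2)}f(S_1)f(S_2)\,y(S_1\cup_I S_2)
\end{equation}
for every vector $f$. Indeed, for fixed $S_1,S_2$ all terms cancel except the one with $I=V(S_1)\cap V(S_2)$.

\begin{definition}\label{def:potential}
A \emph{split} of an $L$-system $H$ consists of subfamilies with $H=H_1\cup H_2$ and $|H_1|,|H_2|\le r$, and sets $W_i$ with $V(H_1)\cap V(H_2)\subseteq W_i\subseteq V(H_i)$. An \emph{$r$-potential} is a function $\Delta\ge0$ on the isomorphism types of $L$-systems with at most $2r$ members, with $\Delta(\emptyset)=0$, such that for every split there are sets $U_i\supseteq W_i$, admissible for $H_i$, with
\begin{equation}\label{eq:potential}
2\Delta(H)\ge\sum_{i=1}^2\left(\Delta(H_i^{U_i})+|U_i\setminus W_i|\right).
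\end{equation}
The number $d_r(k,L)$ is the least value of an $r$-potential on the family with one member.
\end{definition}

The function $|V(H)|$ is an $r$-potential, as one sees by taking $U_i=V(H_i)$. Each way of choosing the sets $U_i$ for all splits gives a linear program with integer coefficients. There are finitely many such choices, so $d_r$ is attained and is rational.

\subsection{Determining the order of magnitude}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We begin with the upper bound. After averaging over permutations of $[n]$, an optimal $y$ depends only on isomorphism types. The $2\times2$ minors of $M_y$ give $|y|\le1$. Put $\Delta(H)=\min\{|V(H)|,-\log_n|y(H)|\}$.

Consider a split of $H$. Place the points of $W_1\cup W_2$ at distinct fixed elements of $[n]$. Give every other point of $H$ its own block of $\Omega(n)$ further elements, and place it uniformly at random in its block. Let $f_i$ be the distribution of the resulting copy of $H_i$. Then $f_1^TM_yf_2=y(H)$. Two independent copies of $H_i$ form a double $H_i^U$ with $U\supseteq W_i$, and a given $U$ has probability $O(n^{-|U\setminus W_i|})$. By the Cauchy--Schwarz inequality,
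\[y(H)^2\le O(1)\prod_{i=1}^2\ \max_{U\supseteq W_i\text{ admissible}}n^{-|U\setminus W_i|}\,|y(H_i^U)|.\]
Since $|V(H)|$ is itself a potential, $\Delta$ satisfies \eqref{eq:potential} up to an additive error $O(1/\log n)$. A fixed infeasible linear system cannot be satisfied with arbitrarily small error. For a fixed feasible system, a point which violates each inequality by at most $\xi$ is within $O(\xi)$ of a solution~\cite{Hof}. Hence the value of $\Delta$ on one set is at least $d_r-O(1/\log n)$, and $\las_r=O(n^{k-d_r})$.

For the lower bound, a \emph{flag} is an $L$-system with at most $r$ members together with a tuple of distinct labelled points, taken up to isomorphism. Let $\cR$ be a uniformly random subfamily of $\binom{[2kr]}{k}$, and let $\phi:V(H)\to[2kr]$ be a uniformly random map. Let $t(H)>0$ be the probability that $\phi$ sends every member of $H$ into $\cR$.

\begin{claim}\label{clm:strict}
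If $(H_1,I)$ and $(H_2,I)$ are different flags, then $t(H_1\cup_IH_2)^2<t(H_1^I)\,t(H_2^I)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:strict}]
Condition on $\cR$ and $\phi|_I$, and apply the Cauchy--Schwarz inequality. Equality would force the two conditional probabilities to be proportional. Fix an injective $\phi|_I$, and write these probabilities as multilinear polynomials in the indicator variables of $\cR$. Their monomials are the homomorphic images of $H_1$ and of $H_2$. So each flag maps onto a copy of the other, fixing $I$, and the flags are isomorphic.
\end{proof}

Let $\Delta$ be an optimal $r$-potential. Put $y(H)=t(H)^K\beta^{|V(H)|}n^{-\Delta(H)}$ for $L$-systems $H$, and $y(H)=0$ otherwise. The constants $K$ and $\beta>0$ are chosen below. For a flag $\sF$ with $j$ labels and a $j$-tuple $\mathbf w$ of distinct elements of $[n]$, let $f_\sF(\mathbf w)$ be the sum of $f(S)$ over all $S$ with $(S,\mathbf w)\cong\sF$. Then \eqref{eq:mobius} reads
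\[f^TM_yf=\sum_j\frac1{j!}\sum_{\sF_1,\sF_2}\sum_{I\subseteq[j]}(-1)^{j-|I|}\,y(\sF_1\cup_I\sF_2)\,\langle f_{\sF_1},f_{\sF_2}\rangle .\]
The number of terms does not depend on $n$. Those with $\sF_1=\sF_2$ and $I=[j]$ are nonnegative, and we call them main terms.

Consider any other nonzero term. It gives a split of $H=\sF_1\cup_I\sF_2$, in which $W_i$ is the labelled set of $\sF_i$. Take $U_i$ as in \eqref{eq:potential}, and obtain $\sF_i^+$ from $\sF_i$ by labelling $U_i\setminus W_i$ as well. Summing $f_{\sF_i^+}$ over the new labels gives a positive integer multiple of $f_{\sF_i}$, so $\|f_{\sF_i}\|^2\le n^{|U_i\setminus W_i|}\|f_{\sF_i^+}\|^2$. By \eqref{eq:potential}, the absolute value of our term is at most a constant times $\kappa$ times the geometric mean of the main terms of $\sF_1^+$ and $\sF_2^+$, where
\[\kappa^2=\left(\frac{t(H)^2}{t(H_1^{U_1})\,t(H_2^{U_2})}\right)^{K}\beta^{|U_1|+|U_2|-2|I|}.\]
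If the exponent of $\beta$ is zero, then $\sF_1\ne\sF_2$, and Claim~\ref{clm:strict} shows that $\kappa$ is small for large $K$. Having fixed $K$, we make $\kappa$ small in all other cases by choosing $\beta$ small. The main terms then dominate, so $y$ is feasible and $\las_r=\Omega(n^{k-d_r})$.
\end{proof}

\begin{proposition}\label{prop:example}
For every $r\ge2$, we have $d_r(3,\{0,2\})=3/2$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $H_1$ consist of two triples with a common pair, let $H_2=\emptyset$, and let $W_1$ consist of the two other points. Only $U_1=V(H_1)$ is admissible, so \eqref{eq:potential} gives $\Delta(H_1)\ge2$. Applying \eqref{eq:potential} to one triple with $|W_1|=1$ and $H_2=\emptyset$ now gives $d_r\ge3/2$.

Conversely, a connected $\{0,2\}$-system is a single triple, or at least two triples with a common pair, or at least three triples on four points. Give these the values $3/2$, $2$ and $4$, and sum over components. We can check \eqref{eq:potential} on each component. For a single triple, add one point to $W_i$ if $|W_i|=1$. In the second case, add the common pair, which is already in $W_i$ if both sides are nonempty. In the third case, take $U_i=V(H_i)$.
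\end{proof}

\subsection{Lower bounds for $d_r$}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Let $\Delta$ be an optimal $r$-potential. We follow a sequence of $L$-systems $H=\{A_z:z\in\mathbb F_2^{g+1}\}$, where the sets $A_z$ need not be distinct. The points are arranged in $k$ columns, and each set has one point in each column. A column becomes \emph{touched}, permanently, when it meets a set $U_i\setminus W_i$ that we use. Let $p$ be the number of touched columns. Every untouched column $c$ has a subspace $V_c$ such that $A_z$ and $A_{z'}$ agree in column $c$ exactly when $z-z'\in V_c$.

Start with one set and apply \eqref{eq:potential} $g+1$ times with $H_2=W_1=\emptyset$. This gives such a system, with $V_c=0$ for all untouched columns, and
\begin{equation}\label{eq:invariant}
\Delta(H)+p\le2^{g+1}d_r.
\end{equation}

A \emph{move} is given by a linear form $\psi$, a vector $e$ with $\psi(e)=1$, and a set of chosen columns. We must choose all touched columns and all columns with $V_c\not\subseteq\ker\psi$. Split $H$ according to the value of $\psi(z)$, and let $W_i$ consist of the points of $H_i$ in the chosen columns. By \eqref{eq:potential}, some $i$ has $\Delta(H_i^{U_i})+|U_i\setminus W_i|\le\Delta(H)$. Replace $H$ by $H_i^{U_i}$, naming the copy of $A_z$ as $A_{z+e}$. This preserves \eqref{eq:invariant}. In a chosen untouched column, $V_c$ becomes $(V_c\cap\ker\psi)+\langle e\rangle$. In the other untouched columns it does not change.

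Let $e_0,\ldots,e_g$ be a basis, with dual basis $e_0^*,\ldots,e_g^*$. An untouched column is \emph{fresh} if $V_c=0$. It is \emph{active at level $d$} if $V_c=\langle e_0,\ldots,e_{d-1}\rangle$, and \emph{retired} if $V_c=\langle e_1,\ldots,e_d\rangle$, where $d\ge1$. Let $w$ be the number of columns which are touched or active. We use three operations, in which no optional columns are chosen except those mentioned.
\begin{itemize}
\item To activate some fresh columns at level $d$, choose them in the moves $(e_i^*,e_i)$ for $0\le i<d$.
\item If there are no active columns below level $d\le g$, the move $(e_0^*+e_d^*,e_d)$ retires those at level $d$.
\item If $w=\ell$, the move $(e_0^*,e_0)$ increases $w$. Indeed, every set meets $W_i$ in exactly $\ell$ points, so $W_i$ is not admissible and an unchosen column becomes touched.
\end{itemize}
These operations preserve $V_c$ for all other columns that remain untouched.

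We claim the following for $0\le d\le g$. If $w\ge\ell+1-b^d$ and no active column has level at most $d$, then we can reach $w\ge\ell+1$, again with no such column, by activating at most $db^{d+1}$ fresh columns at levels at most $d$. The case $d=0$ is the third operation. For $d\ge1$, repeat the following while $w\le\ell$: activate $\max\{0,\ell+1-b^{d-1}-w\}$ columns at level $d$, apply the case $d-1$, and retire level $d$. Each repetition either finishes or increases $w$ by at least $b^{d-1}$. So there are at most $b$ repetitions, and they use at most $b(b^d+(d-1)b^d)=db^{d+1}$ columns.

Now activate $\ell+1-b^g$ columns at level $g+1$, and apply the claim with $d=g$. By the hypothesis on $k$, we do not run out of fresh columns while $p<b^g$. At the end $w\ge\ell+1$, so in any case we reach $p\ge b^g$. The theorem follows from \eqref{eq:invariant}.
\end{proof}

\section{A game on a single set}

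To prove Theorem~\ref{thm:main}, we must repair a double whenever it contains a forbidden intersection. We do so by \emph{freezing} points, which are then glued in all later doubles. Each member of the family decides which of its points to freeze, using only its intersections with the other members. In this section, we show that it needs to freeze very few.

Throughout Sections 3 and 4, we fix $0<\epsilon<1$ and put $D=\lceil8/\epsilon\rceil$. We take $k$ large in terms of $\epsilon$, put $\gamma=\epsilon/(4Dk)$, and fix $\ell$ with $\epsilon k\le\ell<k$.

\begin{definition}\label{def:game}
A \emph{position} is a pair $(F,\cT)$. Here $F\subseteq[k]$ is the set of \emph{frozen} points, the other points are \emph{light}, and $\cT$ is a multiset of subsets of $[k]$, called \emph{traces}. We require that each light point lies in at most $D$ traces, and that each trace has $T\not\subseteq F$, $|T|\ne\ell$ and $|T\cap F|\ne\ell$. A \emph{round} between Attacker and Defender has three steps.
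\begin{enumerate}
\item Attacker picks submultisets $\cT_1,\cT_2$ of $\cT$, and a set $M\subseteq[k]$ containing $F$ and all members of $\cT_2$. The traces outside $\cT_1$ are discarded.
\item The players take turns freezing sets of light points, with Attacker first. Such points are added to both $F$ and $M$. After each of her turns, Defender must have $|T\cap M|\ne\ell$ and $|T\cap F|\ne\ell$ for all $T\in\cT_1$. Attacker then freezes at least one point or goes to step 3.
\item Attacker picks a new position $(F,\cT')$ in which each trace is $T$ or $T\cap M$ for some $T\in\cT_1$, called its \emph{parent}.
\end{enumerate}
A \emph{new pair} of the round is an ordered pair $(v,u)$ of distinct points of the final set $M$, such that $v$ was light at the start of the round and no member of $\cT_2$ contains both points. Defender pays $4$ for each point she freezes and $\epsilon$ for each point frozen by either player. She receives $\gamma$ for each new pair.
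\end{definition}

Consider Defender's optimal net payment from a given position when Attacker may play any number of rounds from $0$ to $t$. It is nonnegative and nondecreasing in $t$. It is at most $5k$, since Defender can freeze everything. Denote its limit by $\val$. There are finitely many strategies for one round, so in each position we can fix one which guarantees
\begin{equation}\label{eq:val}
\text{net payment in the round}+\val(\text{new position})\le\val(\text{old position}).
\end{equation}

\begin{lemma}\label{lem:game}
For $k\ge k_0(\epsilon)$, we have $\val(\emptyset,\{[k]\})\le17\epsilon k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
We describe a strategy in two parts. For a trace $T$, let $x(T)=\ell+1-|T\cap F|$ and $\lambda(T)=|T\setminus F|$. We regard points as being frozen one at a time. After each one, Defender may \emph{dismiss} a trace $T$. This is a promise to make $|T\cap F|>\ell$ by the end of her current or next turn, which requires freezing at most $x(T)$ light points of $T$. A trace is \emph{live} if $|T\cap F|\le\ell<|T|$ and it has not been dismissed. A trace has the same frozen points as its parent, so the parent of a live trace is live. Once the promises are kept, only live traces can violate the conditions in step 2.

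\begin{claim}\label{clm:margin}
There is $K=K(\epsilon)$ with the following property, where $s=\lceil k/K\rceil$. Whatever other points are frozen, Defender can keep $x(T)>s$ for all live traces by dismissals which require freezing at most $2\epsilon k$ points in total.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:margin}]
Let $g_1=2$, and choose integers $g_{j+1}$ with $\ln(g_{j+1}/2)\ge4D^3g_j^2/\epsilon$ for $1\le j\le2D$. Put $\rho=\epsilon/g_{2D+1}$, and choose $K$ with $\ln(\epsilon K/3)\ge D/(\rho\epsilon)$. Defender maintains
\begin{equation}\label{eq:floor}
x(T)\ge\rho\lambda(T)\quad\text{and}\quad x(T)>s\qquad\text{for every live }T.
\end{equation}
This holds initially, and it is inherited from parents.

When a point of a live trace $T$ is frozen and $x(T)$ drops from $a$ to $a-1$, we say that $T$ takes a \emph{hit of height $a$}. There are at most $Dk$ hits in all. The hits \emph{of} a trace are those taken by it and its ancestors. It has exactly one of each height in $[x(T)+1,\ell+1]$, and two traces which share a hit also share all higher hits. For a hit $h$ of height $a$ taken by $T$, and a point $u\in T$ which was light just before $h$, give the pair $(h,u)$ weight $1/a$. By \eqref{eq:floor}, the total weight of all pairs is at most $Dk/\rho$.

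Suppose that a hit leaves a live trace $T$ with $x:=x(T)<\rho\lambda(T)$. Note that $g_{2D+1}x<\epsilon k\le\ell$. Call a live trace $T'$ \emph{$g$-close} if $x(T')\le g\rho\lambda(T')$ and $T'$ shares with $T$ a hit of height at most $gx$. This property is monotone in $g$, and $T$ is $2$-close. Call a light point $u\in T$ \emph{good for $j$} if every $g_{j+1}$-close trace containing $u$ is $g_j$-close. Each $u$ fails to be good for at most $D$ values of $j$. So for some $j\in[2D]$, at least half of the light points of $T$ are good. Defender dismisses all $g_j$-close traces, and we say that $T$ is a \emph{trigger of index $j$}. She repeats this until the first condition in \eqref{eq:floor} is restored.

The dismissed traces all descend from the trace which took the hit of $T$ of height $g_jx$. That trace had at most $g_jx/\rho$ light points. Hence
\[\sum x(T')\le g_j\rho\sum\lambda(T')\le Dg_j^2x,\]
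where the sums are over the dismissed traces. Charge $T$ to all pairs $(h,u)$ in which $u$ is good and $h$ is a hit of $T$ of height at most $g_{j+1}x$. These pairs have total weight at least $\frac{x}{2\rho}\ln(g_{j+1}/2)$.

No pair $(h,u)$ is charged by two triggers of the same index. To see this, suppose that a later trigger $T^*$ of index $j$ charges it. Let $T'$ be the ancestor of $T^*$ at the time when $T$ was the trigger. Then $T'$ contains $u$ and shares $h$ with $T$, and
\[x(T')\le\text{height}(h)\le g_{j+1}x(T^*)<g_{j+1}\rho\lambda(T^*)\le g_{j+1}\rho\lambda(T').\]
So $T'$ was $g_{j+1}$-close. As $u$ was good, $T'$ was dismissed, which is a contradiction.

It follows that the values $x$ of the triggers of index $j$ sum to at most $2Dk/\ln(g_{j+1}/2)$. These triggers therefore require at most $\epsilon k/(2D)$ frozen points, and all triggers together require at most $\epsilon k$.

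Finally, Defender dismisses any live trace whose value of $x$ falls to $s$. Each light point of such a trace occurs in pairs of total weight at least $\sum_{a=s+1}^{\ell+1}1/a\ge\ln(\epsilon K/3)$. By the choice of $K$, there are at most $\epsilon k$ such points in the whole game. Only these points are frozen for the dismissals of this second kind.
\end{proof}

By Claim~\ref{clm:margin}, the condition $|T\cap F|\ne\ell$ holds whenever all promises have been kept. If at such a moment some $T\in\cT_1$ has $|T\cap M|=\ell$, we speak of a \emph{conflict}. Then $T$ is live, and $T\cap M$ has at least $s$ light points. Defender freezes a point of $T\setminus M$, keeps any new promises, and continues in this way. Each trace has at most one conflict in a round, so a round has at most $Dk/s\le DK$ conflicts.

The second part of the strategy makes conflicts rare. Put
\[B=2D^2K,\qquad J=B2^{2^B},\qquad G=\lceil2^{B+7}DK/\epsilon\rceil.\]
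Divide the game into \emph{phases}, each of which ends with its first round that contains a conflict. Let $(F_0,\cT_0)$ be the position at the start of a phase. A trace of $\cT_0$ is \emph{large} if it has at least $s/(2D)$ points outside $F_0$, and \emph{small} otherwise. There are at most $B$ large traces, and they divide $[k]\setminus F_0$ into at most $2^B$ \emph{atoms}. Consider the numbers $\ell-|T_0\cap F_0|-|\tau|$, where $T_0$ is large and $\tau$ is a union of atoms. There are at most $J$ of them, so for some $j\in\{1,G,\ldots,G^J\}$ none satisfies $j\le\ell-|T_0\cap F_0|-|\tau|<Gj$. At the start of her first turn in the phase, Defender ensures that each atom $X$ has at least $\min\{j,|X|\}$ frozen points.

\begin{claim}\label{clm:phase}
Suppose that a phase ends, that $\varphi$ points are frozen during it, and that it has $\pi$ new pairs. Then $Gj\le\varphi+4\pi/s$.
\end{claim}

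\begin{proof}[Proof of Claim~\ref{clm:phase}]
To each trace $T$ of the phase we attach a union of atoms $\tau(T)\subseteq T$. For $T\in\cT_0$, let $\tau(T)=T\setminus F_0$ if $T$ is large and $\tau(T)=\emptyset$ if $T$ is small. For the sets $T\cap M$ of a round, let
\[\tau(T\cap M)=\tau(T)\cap\bigcup_{T'\in\cT_2}\tau(T').\]
Let $C=T\cap M$ be the set of size $\ell$ in the first conflict, and let $T_0\in\cT_0$ be its ancestor. Since $C$ has at least $s$ light points, $T_0$ is large. The set $C$ contains all points of $T_0$ which were frozen once Defender had treated the atoms. Thus $R=C\setminus(F_0\cup\tau(C))$ has size $\ell-|T_0\cap F_0|-|\tau(C)|$.

We have $C\ne T_0$, so some atom $X\subseteq T_0$ is not contained in $C$. This atom was not completely frozen, and it is disjoint from $\tau(C)$. Hence $j$ of its frozen points lie in $R$. By the choice of $j$, we conclude that $|R|\ge Gj$.

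At most $\varphi$ points of $R$ are frozen at the time of the conflict. Let $v\in R$ be light. Let $E_v$ consist of $v$, the points $u$ for which $(v,u)$ is a new pair in the phase, and the points outside $F_0$ of the small traces containing $v$. We show by induction that
\[v\in T\setminus\tau(T)\quad\text{implies}\quad T\setminus F_0\subseteq E_v.\]
This is clear for $T\in\cT_0$. Suppose that $v\in(T\cap M)\setminus\tau(T\cap M)$. If $v\notin\tau(T)$, we apply the induction hypothesis to $T$. Otherwise $v\notin\tau(T')$ for all $T'\in\cT_2$. Then each $u\in M\setminus F_0$ other than $v$ either forms a new pair with $v$, or lies in some $T'\in\cT_2$ containing $v$, and the induction hypothesis applies to $T'$.

In particular, $|E_v|\ge|C\setminus F_0|\ge s$. The small traces contribute fewer than $s/2$ points, so at least $s/2-1\ge s/4$ new pairs start with $v$. There are at most $4\pi/s$ such points $v$, and the claim follows.
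\end{proof}

In a completed phase, Defender freezes at most $2^Bj+DK\le2^{B+1}j$ points for atoms and conflicts. In an unfinished phase she freezes at most $2^BG^J$. Let $\Pi$ be the number of new pairs in the whole game. By Claims~\ref{clm:margin} and~\ref{clm:phase}, the total number of points she freezes is at most
\[2\epsilon k+\frac{2^{B+1}}{G}\left(k+\frac{4K\Pi}{k}\right)+2^BG^J\le4\epsilon k+\frac{\gamma\Pi}{4}\]
for large $k$. Her net payment is therefore at most $17\epsilon k$.
\end{proof}

\section{Feasible solutions at polynomial levels}

In this section, $\ell$ is the only forbidden size and $r\ge2$. Fix $k$ disjoint parts of $[n]$, each of size $\lfloor n/k\rfloor$. All members of our families have one point in each part, so each member is identified with $[k]$. Isomorphisms preserve the parts. Implicit constants, and constants denoted by $C$, depend only on $k$ and $\epsilon$. We write $\deg_HQ$ for the number of members of $H$ containing $Q$.

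\subsection{A local potential}

A \emph{marked system} is a pair $(H,Z)$ with $Z\subseteq V(H)$, such that every point outside $Z$ has degree at most $D$, and $|A\cap A'|\ne\ell$ and $|A\cap A'\cap Z|\ne\ell$ for all $A,A'\in H$, including $A=A'$. Each $A\in H$ has a position in the game: its frozen set is $A\cap Z$, and its traces are the sets $A\cap A'\not\subseteq Z$ with $A'\in H$. By inclusion--exclusion, the traces are determined by the degrees of the sets $Q\subseteq A$ with $Q\not\subseteq Z$. Let $\val(A)$ be the value of this position, which is $0$ if $A\subseteq Z$.

Let $\partial H$ be the set of pairs of points covered by a member of $H$, and let $\cZ(H,Z)=\{A\cap Z:A\in H\}$ be the set of \emph{frozen parts}. Define
\[\Phi(H,Z)=2|Z|+\sum_{A\in H}\val(A)+\frac\epsilon k|\partial H|+\frac{2^{-k}}{D}\Bigg(\sum_{Q\not\subseteq Z}\sqrt{\deg_HQ}+|\cZ(H,Z)|\Bigg).\]
By Lemma~\ref{lem:game}, a single set satisfies
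\begin{equation}\label{eq:single}
\Phi(\{A\},\emptyset)\le19\epsilon k.
\end{equation}

Now let $H=S_1\cup_IS_2$ arise from a term of \eqref{eq:mobius}, and let $(H,Z)$ be a marked system. Each point of $W\setminus I$ has two copies in $H$, one on each side. Let $Z_i$ be the part of $Z$ in $S_i$, and write $\cZ_i=\cZ(S_i,Z_i)$. On each side $i$ we construct a set $Y_i$ of newly frozen points, and we put
\[Z_i^+=Z_i\cup Y_i,\qquad U_i=W\cup Z_i^+.\]
A set $Q\subseteq U_i$ is \emph{unbalanced} on side $i$ if $Q\not\subseteq Z_i$, $\deg_{S_i}Q\ge1$, and $Q$ has different degrees in the two sides of $H$. A point outside $Z_i$ is \emph{hot} if it lies in $Y_i$ or in an unbalanced set. All hot points lie in $U_i$. A member of $S_i$ is \emph{active} if it contains a hot point.

Start with $Y_i=\emptyset$, and repeat the following two steps until nothing changes.
\begin{enumerate}
\item Add to $Y_i$ every hot point whose degree in $S_i$ exceeds $D/2$.
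\item Let all active members simultaneously take any turn that is due to them as Defender, using the strategy in \eqref{eq:val}. Add all points that they freeze to $Y_i$.
\end{enumerate}
Here each active $A$ plays one round. In it, $\cT_1$ and $\cT_2$ are the traces coming from $S_i$ and from $S_{3-i}$, and $M=A\cap U_i$. Points of $A$ frozen in step 1 or by other members count as Attacker's moves. The new position is that of $A$ in $(S_i^{U_i},Z_i^+)$. At the end, let $u_i$ be the number of unbalanced sets on side $i$, and define the \emph{size}
\[j=|\cZ_1\triangle\cZ_2|+\sum_{i=1}^2\big(|Z_i\setminus I|+|Y_i|+u_i\big),\]
where frozen parts are compared in $H$. There are $O(j)$ hot points. Also $|U_i\setminus I|\le j$, since a point of $U_i\setminus I$ outside $Z_i$ is an unbalanced singleton.

\begin{lemma}\label{lem:slack}
Both $(S_i^{U_i},Z_i^+)$ are marked systems. There is $\eta=\eta(k,\epsilon)>0$ such that
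\[\Lambda:=2\Phi(H,Z)-\sum_{i=1}^2\Phi(S_i^{U_i},Z_i^+)\ \ge\ |U_1\setminus W|+|U_2\setminus W|+\eta j.\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Let $Q\subseteq V(S_i)$ contain a point which is neither in $Z_i$ nor hot. We show that $Q$ has the same degree in $S_i^{U_i}$ as in $H$. This is clear if $Q\not\subseteq U_i$ or $\deg_{S_i}Q=0$, provided in the latter case that $Q$ has degree $0$ on the other side as well. That proviso holds because a set with positive degree only on the other side would be unbalanced there; we therefore include the points of such sets $Q\subseteq I$, outside $Z$, among the hot points of both sides. There are still $O(j)$ hot points, all in $U_i$. In the remaining case $Q\subseteq U_i$ has equal degrees on the two sides. A member of $S_i$ containing $Q$ then lies inside $U_i$ exactly when it belongs to both sides, since it is not unbalanced. So the degree is again unchanged.

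Consequently, inactive members keep their positions. Together with step 1, this also shows that points outside $Z_i^+$ have degree at most $D$ in the double. The intersection conditions hold for the traces of active members by the rules of the game, and for those of inactive members because their positions are unchanged. Any remaining intersection has the form $A\cap A'\cap Z$, and so does not have size $\ell$. This proves the first statement.

We now bound the contribution to $\Lambda$ of each term of $\Phi$.

\emph{Frozen points.} We have $2|Z|=\sum_i(|Z_i|+|Z_i\setminus I|)$ and $|U_i\setminus W|\le|Z_i\setminus I|+|Y_i|$. So the first term contributes at least $\sum_i(|U_i\setminus W|+|Z_i\setminus I|-3|Y_i|)$.

\emph{Values and pairs.} For $A\in S_i$, put $\mu=1$ if $A$ belongs to both sides and $\mu=2$ otherwise. Then $A$ has at most $\mu$ copies in $S_i^{U_i}$. If $A$ is inactive and $A\not\subseteq Z$, it has exactly $\mu$ copies. So inactive members contribute $0$. By \eqref{eq:val}, an active member contributes at least $\mu$ times its net payment. The payments total at least $4$ for each point of $Y_i$, because such a point was frozen by a Defender or lies in more than $D/2$ active members. The receipts come from pairs inside $U_i$ which are covered by side $i$ only. Each such pair accounts for at most $4D\gamma=\epsilon/k$, which is exactly its contribution to the term with $\partial H$. Thus the second and third terms together contribute at least $4(|Y_1|+|Y_2|)$.

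\emph{Degrees.} Let $Q\not\subseteq Z$ have positive degree in $H$. If $Q\subseteq I$, let $d_1,d_2$ be its degrees on the two sides, and let $d_0$ of the members containing it belong to both. Before multiplication by $2^{-k}/D$, it contributes at least
\[2\sqrt{d_1+d_2-d_0}-\sqrt{2d_1-d_0}-\sqrt{2d_2-d_0}.\]
This is nonnegative, and it is $\Omega(1)$ if $d_1\ne d_2$, as the degrees are at most $D$. If $Q\not\subseteq I$, then $Q$ lies on one side $i$. It contributes $0$ if $Q\not\subseteq U_i$, and at least $2-\sqrt2$ otherwise. The total is $\Omega(u_1+u_2)$.

\emph{Frozen parts.} At most $D|Y_i|$ members of $S_i$ change their frozen part. Before multiplication by $2^{-k}/D$, the contribution is at least $|\cZ_1\triangle\cZ_2|-D(|Y_1|+|Y_2|)$.

Adding these estimates proves the lemma.
\end{proof}

From now on, hot points are understood in the full sense used in this proof. That is, a point outside $Z_i$ is hot on side $i$ if it lies in $Y_i$, in a set which is unbalanced on side $i$, or in a subset of $I$ which is unbalanced on the other side. The construction of $Y_i$ uses this meaning throughout.

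\subsection{Grouping the terms}

For $Z'\subseteq U\subseteq V(S)$, the \emph{profile} of $S$ consists of $\cZ(S,Z')$ and the degrees $\deg_SQ$ of all $Q\subseteq U$ with $Q\not\subseteq Z'$. A \emph{class} $\cC$ is specified by $U$, $Z'$ and a profile. It consists of all $S$ with $|S|\le r$ and $U\subseteq V(S)$ which have this profile and for which $(S^U,Z')$ is a marked system.

For a hot point $v$ on side $i$, let $\Gamma(v)$ consist of the members of $S_i$ which contain $v$, and the members which meet one of these outside $Z_i$. It has at most $D+kD^2$ members. The \emph{type} of $v$ is the family $\Gamma(v)$ up to isomorphisms which fix the points in $U_i$ and send the other points outside $U_i$.

The \emph{record} of $(I,W,S_1,S_2,Z_1,Z_2)$ consists of $I$, $W$ and, for each $i$, the sets $Z_i,Y_i\subseteq[n]$, the hot points and their types, and the class $\cC_i$ of $S_i$ with respect to $U_i$ and $Z_i^+$. Let $\chi_i(S)$ be the indicator that the hot points of side $i$ have the recorded types in $S$.

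\begin{lemma}\label{lem:records}
The following hold for every record which occurs.
\begin{enumerate}
\item The pairs $(S_1,S_2)$ with this record are exactly those with $S_i\in\cC_i$ and $\chi_i(S_i)=1$ for $i=1,2$. The numbers $j$ and $\Lambda$ are the same for all these pairs.
\item Given $\cC_1$, $j\ge1$ and $a=|U_2\setminus W|$, there are at most $r^{Cj}n^a$ records. The same holds with the sides exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:records}]
Take any $S_i\in\cC_i$ with $\chi_i(S_i)=1$. The record determines the degree of every $Q\subseteq U_i$ with $Q\not\subseteq Z_i$: use the profile if $Q\not\subseteq Z_i^+$, and the type of a point of $Q\cap Y_i$ otherwise. It also determines $\cZ_i$, by intersecting the recorded frozen parts with $Z_i$.

These data decide whether $(S_1\cup_IS_2,Z)$ is a marked system. Indeed, each side is an $L$-system since its double is, and the points outside $U_i$ have degree at most $D$ for the same reason. The remaining degree conditions, and the intersections between the sides which are not contained in $Z$, are determined by the degrees above. All intersections with $Z$ are determined by $\cZ_1$ and $\cZ_2$. Since the record occurs, we do get a marked system.

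The same degrees determine the unbalanced sets at each stage of the construction of $Y_i$. Together with the types, they determine the active members up to isomorphism, their positions and the sets $\cT_1,\cT_2,M$ in their games. By induction on the stages, the construction freezes the same points as before, and we get the same record and the same $j$. In the proof of Lemma~\ref{lem:slack}, nonzero contributions to $\Lambda$ come only from frozen points, active members, subsets of the $U_i$, and frozen parts. All of these are determined by the record. This proves the first statement.

For the second, the profiles of $\cC_1$ and $\cC_2$ differ in $O(j)$ entries. A degree can differ only for a set which is unbalanced or meets $Y_1\cup Y_2$, and there are $O(j)$ such sets of positive degree. The frozen parts differ in at most $|\cZ_1\triangle\cZ_2|+2D(|Y_1|+|Y_2|)$ entries. After choosing the $a$ points of $U_2\setminus W$, we can therefore specify the record by $O(j)$ items. These are the points of $U_1\setminus W$, $W\setminus I$, $Y_i$ and $Z_2\setminus I$, the hot points, their types, and the differing entries. As $|U_1\cup U_2|\le2kr$, each item has $r^{O(1)}$ possibilities.
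\end{proof}

\subsection{Random colourings}

We need a quadratic form for which multiplication by $\chi_i$ has small norm. Let $p=k(D+kD^2)$, $d=kr+1$ and $\theta_0=1/(2pd^3)$. A \emph{test} consists of a uniformly random $\theta\in\{i^2\theta_0:i\in[d]\}$ and a uniformly random set of allowed words in $[0,p]^k$. Each point independently receives each colour in $[p]$ with probability $\theta$, and colour $0$ otherwise. A family \emph{passes} if the colours on each member form an allowed word. Let $\nu(H)$ be the probability that $H$ passes $h$ independent tests, where $h\ge0$ is chosen with probability $2^{-h-1}$. Then $\nu(\emptyset)=1$ and $\nu\ge1/2$.

For real functions $\xi,\xi'$ on the families $S$ with $|S|\le r$ and $U\subseteq V(S)$, put
\[\langle\xi,\xi'\rangle_U=\sum_{S,S'}\xi(S)\xi'(S')\,\nu(S\cup_US').\]

\begin{lemma}\label{lem:noise}
This form is positive semidefinite, and $\|\xi\|_I\le\|\xi\|_U$ for $I\subseteq U$. If $\chi$ is the indicator that one point has a given type with respect to $U$, then $\|\chi\xi\|_U\le r^C\|\xi\|_U$.
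\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\omega$ denote a test together with the colours on $U$, and let $g_\omega(S)$ be the conditional probability that $S$ passes. Then
\[\|\xi\|_U^2=\sum_{h\ge0}2^{-h-1}\,\mathbb E\Big(\sum_S\xi(S)\,g_{\omega_1}(S)\cdots g_{\omega_h}(S)\Big)^2.\]
This gives positivity, and Jensen's inequality gives $\|\xi\|_I\le\|\xi\|_U$. Comparing the terms $h$ and $h+1$ shows that $\|g_\omega\xi\|_U^2\le2\|\xi\|_U^2/\Pr[\omega]$. So it suffices to write $\chi$ as a linear combination of functions $g_\omega$ with $\Pr[\omega]\ge r^{-O(1)}$, whose coefficients have absolute values summing to $r^{O(1)}$.

Let the family $P$ represent the given type of $v$, defined relative to the frozen set $Z_i$. Call a point of $P$ \emph{closed} if it lies outside $Z_i$ and in a member of $P$ containing $v$. Count the embeddings of $P$ in $S$ which fix the points in $U$, send the other points outside $U$, and have the property that every member of $S$ through the image of a closed point is the image of a member of $P$. Their number is $\chi(S)$ times the number of automorphisms of the type.

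Give the points of $P$ distinct colours in $[p]$, and give colour $0$ to the points of $U$ outside $P$. This colouring of $U$ has probability at least $\theta_0^p/2$ for every $\theta$. For $E\subseteq P$, disallow the words of the members of $E$, and all words which use the colour of a closed point but are not words of members of $P$. Let $g_{\theta,E}$ be the resulting function $g_\omega$. By inclusion--exclusion,
\[q_S(\theta)=\sum_{E\subseteq P}(-1)^{|E|}g_{\theta,E}(S)\]
is the probability that $S$ passes with $E=\emptyset$ and that the word of every member of $P$ occurs in $S$. This is a polynomial in $\theta$ of degree at most $kr$. Suppose that $P$ has $e$ points outside $U$. Their colours must all be used outside $U$, so $\theta^e$ divides $q_S$. The coefficient of $\theta^e$ counts the colourings in which each is used once and no other nonzero colour is used outside $U$. These colourings are exactly the embeddings above.

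Lagrange interpolation of $q_S(\theta)/\theta^e$ now expresses the number of embeddings as
\[\sum_{i=1}^d c_i\,\frac{q_S(i^2\theta_0)}{(i^2\theta_0)^e},\qquad |c_i|=\prod_{i'\ne i}\frac{i'^2}{|i'^2-i^2|}=\frac{2\,(d!)^2}{(d-i)!\,(d+i)!}\le2.\]
This is a linear combination of the required form.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $\ell\ge\epsilon k$ is the only forbidden size, and let $r=\lfloor n^\delta\rfloor$. Define
\[y(H)=\nu(H)\sum_Zn^{-\Phi(H,Z)},\]
where the sum is over all $Z$ for which $(H,Z)$ is a marked system. Put $y(H)=0$ if some member of $H$ does not have one point in each part. Then $y(\emptyset)=1$, and $y$ vanishes on families which are not $L$-systems.

Fix a vector $f$. For a class $\cC$ with sets $U$ and $Z'$, let $\xi_\cC(S)=f(S)n^{-\Phi(S^U,Z')/2}$ for $S\in\cC$, and let $\xi_\cC(S)=0$ otherwise. Put $P(\cC)=\|\xi_\cC\|_U^2$. Substitute $y$ in \eqref{eq:mobius} and group the terms by their records. By Lemma~\ref{lem:records}, a record contributes
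\[(-1)^{|W\setminus I|}\,n^{-\Lambda/2}\,\langle\chi_1\xi_{\cC_1},\chi_2\xi_{\cC_2}\rangle_I.\]

A record of size $0$ has $I=W=U_1=U_2$, no hot points, and $\cC_1=\cC_2$. Each nonempty class gives exactly one such record, and considering a pair $(S,S)$ shows that $\Lambda=0$. So these records contribute $\sum_\cC P(\cC)$.

Now consider a record of size $j\ge1$, and put $a_i=|U_i\setminus W|$. Each $\chi_i$ is a product of $O(j)$ indicators of types. By Lemmas~\ref{lem:slack} and~\ref{lem:noise}, the contribution has absolute value at most
\[r^{Cj}n^{-(\eta j+a_1+a_2)/2}\sqrt{P(\cC_1)P(\cC_2)}\le\tfrac12\,r^{Cj}n^{-\eta j/2}\left(n^{-a_2}P(\cC_1)+n^{-a_1}P(\cC_2)\right).\]
Since $a_i\le j$, the second part of Lemma~\ref{lem:records} gives
\[f^TM_yf\ge\Big(1-\sum_{j\ge1}(j+1)\,r^{2Cj}n^{-\eta j/2}\Big)\sum_\cC P(\cC).\]
This is nonnegative if $\delta=\eta/(8C)$ and $n$ is large. Thus $y$ is feasible, and \eqref{eq:single} gives
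\[\las_r(G(n,k,L))\ge\tfrac12\lfloor n/k\rfloor^kn^{-19\epsilon k}\ge n^{k-20\epsilon k}.\]
The bound $n^{k-20\epsilon k}$ also holds when $\ell<\epsilon k$, because the sets containing $[\ell+1]$ form an $L$-system.

For general $L$, take one such solution for each forbidden size and average it over the permutations of $[n]$. Each resulting function is at least $n^{-20\epsilon k}$ on every single set. By the Schur product theorem, the pointwise product of these $m$ functions is feasible for $G(n,k,L)$. Its value is at least $\binom nkn^{-20\epsilon mk}\ge n^{k-21\epsilon mk}$. Replacing $\epsilon$ by $\epsilon/21$ completes the proof, since $\las_r$ is nonincreasing in $r$.
\end{proof}

It would be interesting to find the leading constant in Theorem~\ref{thm:order} for $r\ge2$, which our argument does not give. We have also not determined the growth of $\sup_rd_r$ between $k2^{-O(\sqrt{\log k})}$ and $o(k)$. The function $k_0(\epsilon)$ obtained above is of tower type.

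\section{Explicit constructions of large gaps between the Shannon capacity and the Lasserre bounds}

We use the following bound for the Shannon capacity.

\begin{theorem}[Haemers~\cite{Haem}]\label{thm:haemers}
Let $X$ be a matrix over a field, with rows and columns indexed by the vertices of $G$. If the diagonal entries are nonzero and $X_{uv}=0$ for all distinct nonadjacent $u,v$, then $c(G)\le\operatorname{rank}X$.
\end{theorem}

Its application to the matrices of Frankl and Wilson~\cite{FW} appears in~\cite{LS,Hav,Linz}. Linz takes $k=q^2-1$. We instead keep the number of forbidden sizes bounded as $q$ grows.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose an integer $a\ge\max\{2,1/\epsilon\}$, and a prime $q$ such that $k=aq-1\ge k_0(\epsilon/a)$. Forbid the $a-1$ sizes in $[0,k-1]$ which are congruent to $-1$ modulo $q$. Let $G=G(n,k,L)$ and $N=\binom nk$.

The matrix with entries $\binom{|A\cap A'|}{q-1}$ over $\mathbb F_q$ is the product of the inclusion matrix of $k$-sets and $(q-1)$-sets with its transpose. Its rank is therefore at most $\binom n{q-1}$. By Lucas' theorem, an entry is nonzero exactly when $|A\cap A'|\equiv-1\pmod q$. Since $a(q-1)<k$, Theorem~\ref{thm:haemers} gives
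\[\alpha(G)\le c(G)\le n^{q-1}\le N^{1/a}\le N^{\epsilon}\]
for large $n$. Hence $\chi(G)\ge N/\alpha(G)\ge N^{1-\epsilon}$.

On the other hand, Theorem~\ref{thm:main} with $\epsilon/a$ in place of $\epsilon$ gives $\delta'>0$ such that $\las_r(G)\ge n^{(1-\epsilon)k}\ge N^{1-\epsilon}$ for all $r\le n^{\delta'}$. We may take $\delta=\delta'/k$.
\end{proof}

\end{document}
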